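# Central twisted transformation group algebras for arbitrary locally compact groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Echterhoff and Williams described $C_0(X)\rtimes_uG$ up to Morita equivalence when $G$ has a representation group. We describe it up to equivariant isomorphism for every second countable locally compact group $G$. Their formula extends, as an isomorphism, to all $G$ with $H^2(G,\mathbb T)$ Hausdorff, and the cohomological decomposition behind it fails for every other $G$. We also prove that every compactly generated group has a splitting group, and that $G$ has a representation group if and only if $H^2(G,\mathbb T)$ is locally compact and Hausdorff.

## 1. Introduction

### Notation

Locally compact groups and spaces are second countable and Hausdorff. Throughout, $G$ is such a group and $X$ is such a space. Put $G^\vee=\operatorname{Hom}(G,\mathbb T)=\widehat{G_{\rm ab}}$.

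Let $C^1(G)$ and $Z^2(G)$ be the groups of normalized Borel $\mathbb T$-valued 1-cochains and 2-cocycles, with $\partial f(g,h)=f(g)f(h)\overline{f(gh)}$. The group $H^2(G)=H^2(G,\mathbb T)$ carries Moore's topology, recalled in §2.

A family $(u_y)$ of cochains or cocycles over a topological space is *continuous* if its value at each fixed argument is continuous in $y$. It is *multiplicative* if, in addition, the space is a topological group and $y\mapsto u_y$ is a homomorphism. Continuous families of cocycles over $X$ are the same as elements $u\in Z^2(G,C(X,\mathbb T))$ [EW, Lemma 1.6]. We write $C_0(X)\rtimes_uG$ for the full twisted crossed product, with $G$ acting trivially on $X$.

Let $1\to Z\to H\to G\to1$ be a locally compact central extension with cocycle $\eta$. Then $H$ is a *splitting group* if the transgression $Z^\vee\to H^2(G)$, $\chi\mapsto[\chi\circ\eta]$, is surjective. It is a *representation group* if the transgression is bijective. A group that has a representation group is *smooth*.

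A *principal $D$-bundle* $p:P\to X$ is a locally compact free and proper $D$-space with orbit space $X$. Local triviality is not assumed.

### Previous results

If $v$ is pointwise trivial, put $\mathcal E_v=\{(f,x):\partial f=v_x\}$. Suppose that $G$ has a representation group $H$. Given $u$, put $\varphi(x)=[u_x]\in H^2(G)=Z^\vee$ and $v_x=u_x\,\overline{\varphi(x)\circ\eta}$. The main theorem of Echterhoff and Williams [EW, Theorem 2.9] is an equivariant $C_0(X)$-Morita equivalence
$$C_0(X)\rtimes_uG\ \sim\ \mathcal E_v*\varphi^*C^*(H).\tag{1}$$
They obtain an isomorphism when $v$ is locally trivial [EW98], and leave the general case open [EW, Remark 2.3].

Echterhoff and Nest [EN] describe the equivariant Brauer group of a trivial $G$-space for arbitrary $G$. *Assuming that $G$ has a splitting group $H$*, they describe crossed products by spectrum-fixing actions on continuous-trace algebras in terms of $C^*(H)$. This covers $C_0(X)\rtimes_uG$ after stabilization.

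Moore [M2] proved that almost connected groups have splitting groups, and that they are smooth exactly when $H^2(G)$ is Hausdorff. Further results on splitting groups are in [M4]. Compact groups, discrete groups, connected simply connected Lie groups and compactly generated abelian groups are smooth [M2; EW01, §4]. Representation groups are also used in the recent work [BE]. I know of no earlier existence theorem covering all compactly generated groups.

### New results

The following object replaces the representation group.

**Definition.** A *presentation* of $H^2(G)$ consists of a locally compact abelian group $D$, a Polish abelian group $R$, a continuous homomorphism $d:D\to R$, and multiplicative families $(\beta_a)_{a\in D}$ in $C^1(G)$ and $(\omega_r)_{r\in R}$ in $Z^2(G)$, such that:

* **(P1)** every cocycle is cohomologous to some $\omega_r$;
* **(P2)** $a\mapsto(\beta_a,da)$ is a bijection from $D$ onto $\{(f,r)\in C^1(G)\times R:\partial f=\omega_r\}$.

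Its *universal field* is $\mathcal A=(C^*(G,\omega_r))_{r\in R}$.

For example, let $H$ be a splitting group and let $\eta$ be the cocycle of a normalized Borel section $b$. Take
$$D=H^\vee,\quad R=Z^\vee,\quad da=a|_Z,\quad \beta_a=a\circ b,\quad \omega_\chi=\chi\circ\eta .$$
Condition (P2) holds because $zb(g)\mapsto\chi(z)f(g)$ is a character exactly when $\partial f=\chi\circ\eta$. Here $\mathcal A$ is the field of fibres of $C^*(H)\cong C_0(Z^\vee)\rtimes_\eta G$, and we write $C^*(H)$ for it.

Multiplication by $f\in C^1(G)$ on $L^1(G)$ extends to an isomorphism
$$m_f:C^*(G,\partial f\cdot\omega)\to C^*(G,\omega)$$
for every cocycle $\omega$. The dual action of $\gamma\in G^\vee$ is $m_{\bar\gamma}$ in each fibre.

Let $w$ be a continuous family of cocycles over $P$. A section $z\mapsto F(z)\in C^*(G,w_z)$ is *continuous* if, for all $z_0$ and $\varepsilon>0$, there is $\xi\in L^1(G)$ with $\|F(z)-\xi\|<\varepsilon$ for $z$ near $z_0$. Suppose that $P\to X$ is a principal $D$-bundle and $w_z=\partial\beta_a\cdot w_{az}$. Then $\Gamma_D(w)$ denotes the $C^*$-algebra of continuous sections such that
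$$F(az)=m_{\beta_a}F(z),\qquad\text{and }\|F\|\text{ vanishes at infinity on }X.$$

A *$(D,R)$-bundle* is a principal $D$-bundle $P$ with a continuous map $\psi:P\to R$ satisfying $\psi(az)=\psi(z)(da)^{-1}$. Its *associated algebra* is
$$P\times_D\mathcal A:=\Gamma_D(\omega\circ\psi).$$
In the theorems below, isomorphisms of $C^*$-algebras are $C_0(X)$-linear and $G^\vee$-equivariant.

**Theorem A.** *For every $G$ there is a presentation of $H^2(G)$. For any presentation, any $X$ and any $u\in Z^2(G,C(X,\mathbb T))$,*
$$P_u=\{(f,r,x)\in C^1(G)\times R\times X:\ u_x=\partial f\cdot\omega_r\},\qquad\psi_u(f,r,x)=r,$$
*is a $(D,R)$-bundle over $X$. It is a complete invariant of the class of $u$, and*
$$C_0(X)\rtimes_uG\cong P_u\times_D\mathcal A .$$

Proposition 3.2 determines which $(D,R)$-bundles occur.

**Theorem B.** *The following are equivalent.*

1. *$H^2(G)$ is Hausdorff.*
2. *There is a multiplicative family of cocycles $(\mu_\lambda)_{\lambda\in H^2(G)}$ with $[\mu_\lambda]=\lambda$.*
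3. *For every $X$, inflation and evaluation give a split exact sequence*
$$1\to H^2_{\rm pt}(G_{\rm ab},C(X,\mathbb T))\to H^2(G,C(X,\mathbb T))\to C(X,H^2(G))\to1,$$
*where $H^2_{\rm pt}$ denotes the pointwise trivial classes.*
4. *This sequence is exact in the middle for $X=\mathbb N\cup\{\infty\}$.*

*Suppose these hold. Given $u$, put $\varphi(x)=[u_x]$ and $v=u\,\overline{\mu\circ\varphi}$. Let $\varphi^*\mathcal A_\mu=C_0(X)\rtimes_{\mu\circ\varphi}G$ be the pull-back of the field $(C^*(G,\mu_\lambda))_\lambda$. Then*
$$C_0(X)\rtimes_uG\cong\mathcal E_v*\varphi^*\mathcal A_\mu .$$

**Theorem C.**

1. *Every compactly generated $G$ has a splitting group $H$. Hence $C_0(X)\rtimes_uG\cong P_u\times_{H^\vee}C^*(H)$ for all $X$ and $u$.*
2. *An arbitrary $G$ has a splitting group if and only if some continuous family of cocycles over some $X$ meets every class in $H^2(G)$.*
3. *An arbitrary $G$ is smooth if and only if $H^2(G)$ is locally compact and Hausdorff. A compactly generated $G$ is smooth if and only if $H^2(G)$ is Hausdorff.*

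The last theorem answers the question in [EW, Remark 2.3].

**Theorem D.** *Let $\sigma,v\in Z^2(G,C(X,\mathbb T))$, with $v$ pointwise trivial and $\mathcal E_v\to X$ open. Then*
$$C_0(X)\rtimes_{v\sigma}G\cong\mathcal E_v*(C_0(X)\rtimes_\sigma G).$$

Openness holds if $H^2(G)$ is Hausdorff, or if $v$ is inflated from a pointwise trivial cocycle on $G_{\rm ab}$ [EW, Propositions 1.5 and 1.7]. So the Morita equivalence of [EW, Theorem 2.2] can be replaced by an isomorphism. The same then holds for its consequences: (1), and Theorem 2.11, Corollary 3.3 and Theorem 3.5 of [EW].

Encoding a cocycle by a bundle and an equivariant map follows ideas of [RW91] and [EN]. When a splitting group is given, Theorem A is an unstabilized counterpart of the result of [EN]. The main new ingredients are the construction in §5, which is a topological version of the Schur–Hopf construction from a free presentation, and the compactness criterion in §6.

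## 2. Results used

Let $\underline C^1$ and $\underline Z^2$ be the Polish groups of measurable 1-cochains and almost-everywhere 2-cocycles, modulo null sets, with convergence in measure. Over a metrizable space, a continuous family gives a continuous map into these groups.

**(F1)** [M3, Theorems 3 and 5]. We have $H^2(G)=\underline Z^2/\partial\underline C^1$, and this defines the topology of $H^2(G)$. Borel characters are continuous, and an almost-everywhere character agrees almost everywhere with a character. Consequently, if $\omega\in Z^2(G)$ and $f_0\in\underline C^1$ satisfy $\partial f_0=\omega$ almost everywhere, then exactly one representative $f\in C^1(G)$ of $f_0$ satisfies $\partial f=\omega$ everywhere.

**(F2)** (Mackey; see [M3].) Every normalized Borel cocycle with values in a locally compact abelian group $Z$ is the cocycle of a Borel section of a locally compact central extension by $Z$.

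For locally compact abelian $A$, evaluations generate the Borel structure of $A^\vee$. So multiplicative families over $A$ are the same as normalized Borel cochains or cocycles with values in $A^\vee$. In particular, *a presentation with $R$ locally compact yields a splitting group, with $Z=R^\vee$.*

**(F3)** [M3; K, Theorems 12.17 and 15.1]. A continuous surjective homomorphism of Polish groups is open. Any continuous homomorphism of Polish groups has a Borel section over its image, sending $1$ to $1$.

**(F4)** (Iwasawa, Gluškov; see [HK, Theorem C].) There is a continuous open homomorphism $K\times L\to G$, where $K$ is a compact subgroup of $G$ and $L$ is a connected simply connected Lie group.

**(F5)** (Fulp–Griffith [FG].) The functor $\operatorname{Ext}$ is right exact on locally compact abelian groups. Thus, if $B$ is a closed subgroup of $Q$, the restriction $\operatorname{Ext}(Q,N)\to\operatorname{Ext}(B,N)$ is surjective for every $N$.

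**(F6)** [EW98; EW, §2]. The algebra $C_0(X)\rtimes_uG$ is a $C_0(X)$-algebra with fibres $C^*(G,u_x)$.

In any $C_0(X)$-algebra, $x\mapsto\|F(x)\|$ is upper semicontinuous, vanishes at infinity, and has supremum $\|F\|$. A partition of unity therefore identifies $C_0(X)\rtimes_uG$ with the algebra of continuous sections vanishing at infinity. For the same reasons, a $C_0(X)$-linear $*$-homomorphism that is bijective on all fibres is an isomorphism.

## 3. The bundle of a cocycle

Fix a presentation. Put $M=\underline C^1\times R$ and define
$$\Theta:M\to\underline Z^2,\qquad\Theta(f,r)=\partial f\cdot\omega_r .$$
This is a continuous homomorphism of Polish groups. It is surjective by (P1) and (F1), hence open. By (P2), (F1) and (F3),
$$\iota:D\to\ker\Theta,\qquad\iota(a)=(\beta_a,(da)^{-1}),\tag{2}$$
is an isomorphism of topological groups. Since $\Theta$ is open, so is $r\mapsto[\omega_r]$. Its kernel is $dD$ by (P2). Hence
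$$H^2(G)\cong R/dD\quad\text{as topological groups.}\tag{3}$$

By (F1), $P_u$ is identified with the closed subset $\{(m,x):\Theta(m)=u_x\}$ of $M\times X$. We give it this topology and the action $a(m,x)=(\iota(a)m,x)$. Write $f_z\in C^1(G)$ for the first coordinate of $z\in P_u$.

**Proposition 3.1.** *The pair $(P_u,\psi_u)$ is a $(D,R)$-bundle, and $(f_z)_{z\in P_u}$ is a continuous family.*

*Proof.* The projection $p:P_u\to X$ is surjective, and its fibres are the $D$-orbits. For open $O\subset M$ and $V\subset X$, the image of $P_u\cap(O\times V)$ is the open set $\{x\in V:u_x\in\Theta(O)\}$. So $p$ is open.

By (2), the map $(a,z)\mapsto(az,z)$ is a homeomorphism of $D\times P_u$ onto the closed set $P_u\times_XP_u$. So the action is free and proper. The map $\psi_u$ is clearly continuous and equivariant.

For local compactness, choose an invariant metric on $M$ and $\varepsilon>0$ such that $\ker\Theta\cap\bar B(1,3\varepsilon)$ is compact. Let $m_0\in M$ and let $C\subset X$ be compact. We claim that $P_u\cap(\bar B(m_0,\varepsilon)\times C)$ is compact.

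Take a sequence $(m_n,x_n)$ in this set. We may assume $x_n\to x$. Since $\Theta$ is open, there are $e_n\to1$ in $M$ with $\Theta(e_n)=u_{x_n}\overline{u_x}$. The elements $m_ne_n^{-1}$ lie in one coset of $\ker\Theta$, and eventually have mutual distances at most $3\varepsilon$. They therefore have a convergent subsequence, and so does $(m_n)$. This proves the claim.

Finally, let $z_n\to z$. We argue as in [RW91, Lemma 3.6]. The defining equation of $P_u$ gives $\partial f_{z_n}\to\partial f_z$ everywhere. Every subsequence has a further subsequence along which $f_{z_n}\to f_z$ almost everywhere. Given $g$, choose $h$ such that this convergence holds at $h$ and at $gh$. Along that subsequence,
$$f_{z_n}(g)=\partial f_{z_n}(g,h)\,f_{z_n}(gh)\,\overline{f_{z_n}(h)}\longrightarrow f_z(g).$$
Hence the whole sequence $f_{z_n}(g)$ converges to $f_z(g)$. ∎

**Proposition 3.2.** *The assignment $[u]\mapsto(P_u,\psi_u)$ is a bijection from $H^2(G,C(X,\mathbb T))$ onto the isomorphism classes of $(D,R)$-bundles $(P,\psi)$ over $X$ with the following property: for each $g\in G$ there is $\ell\in C(P,\mathbb T)$ with $\ell(az)=\beta_a(g)\ell(z)$ for all $a,z$.*

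*Proof.* If $u'_x=\partial k_x\cdot u_x$ for a continuous family $k$, then $(f,r,x)\mapsto(k_xf,r,x)$ is an isomorphism $P_u\to P_{u'}$.

Conversely, let $\Phi:P_u\to P_{u'}$ be an isomorphism of $(D,R)$-bundles over $X$. The continuous family $f_{\Phi(z)}\overline{f_z}$ is $D$-invariant. It descends to a continuous family $k$ over $X$, and $u'_x=\partial k_x\cdot u_x$.

The bundle $P_u$ has the stated property, with $\ell(z)=f_z(g)$. Now let $(P,\psi)$ have this property. Consider the Polish group
$$\Lambda=\{(\ell,\lambda)\in C(P,\mathbb T)\times D^\vee:\ \ell(az)=\lambda(a)\ell(z)\text{ for all }a,z\}.$$
The Borel map $G\to D^\vee$ defined by $\beta$ takes values in the image of $\Lambda$. By (F3) it has a normalized Borel lift to $\Lambda$. This gives a continuous family $(k_z)_{z\in P}$ in $C^1(G)$ with $k_{az}=\beta_ak_z$.

The family $\partial k_z\cdot\omega_{\psi(z)}$ is $D$-invariant, so it descends to a continuous family $u$ over $X$. Then $z\mapsto(k_z,\psi(z),p(z))$ is a continuous equivariant map $P\to P_u$ of principal bundles over $X$, hence an isomorphism. ∎

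## 4. Descent, and the proof of Theorem D

**Lemma 4.1.** *Let $p:P\to X$ be a principal $D$-bundle, and let $\beta$ be a multiplicative family in $C^1(G)$ over $D$. Suppose that continuous families $u$ over $X$ and $w,f$ over $P$ satisfy*
$$u_{p(z)}=\partial f_z\cdot w_z,\qquad f_{az}=\beta_af_z .$$
*Then $F\mapsto\big(z\mapsto m_{f_z}F(p(z))\big)$ is an isomorphism $C_0(X)\rtimes_uG\cong\Gamma_D(w)$.*

*Proof.* For $\xi\in L^1(G)$, the map $z\mapsto f_z\xi$ is continuous into $L^1(G)$, by dominated convergence. Let $F'$ be a section for the family $u\circ p$, with $\|F'(z)-\xi\|<\varepsilon$ near $z_0$. Then, near $z_0$,
$$\|m_{f_z}F'(z)-f_{z_0}\xi\|\le\varepsilon+\|f_z\xi-f_{z_0}\xi\|_1<2\varepsilon .$$
The same argument applies to $\bar f_z$. So the isomorphisms $m_{f_z}$ give a bijection between the continuous sections for $u\circ p$ and those for $w$.

Under this bijection, the equivariance condition defining $\Gamma_D(w)$ becomes $F'(az)=F'(z)$. This says that $F'=F\circ p$ for a unique section $F$ over $X$. Since $p$ is continuous, open and surjective, $F$ is continuous if and only if $F'$ is.

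Now apply (F6). The resulting bijection preserves fibre norms and algebraic operations, is $C_0(X)$-linear, and commutes with every $m_{\bar\gamma}$. ∎

Apply the lemma to $P=P_u$ and $w=\omega\circ\psi_u$. Together with §3, this proves Theorem A apart from the existence of a presentation.

**Proof of Theorem D.** By [EW, Propositions 1.3 and 1.7], $p:\mathcal E_v\to X$ is a principal $G^\vee$-bundle, and its first coordinate is a continuous family. Lemma 4.1, with $D=G^\vee$ and $\beta_\gamma=\gamma$, gives
$$C_0(X)\rtimes_{v\sigma}G\cong\Gamma_{G^\vee}(\sigma\circ p).$$

Put $A=C_0(X)\rtimes_\sigma G$. We recall the definition of $\mathcal E_v*A$ from [EW, §2]. Let $I$ be the induced algebra of continuous functions $F:\mathcal E_v\to A$ such that $F(\gamma z)=m_\gamma F(z)$ and $\|F\|$ vanishes at infinity on $X$. It is a $C_0(X\times X)$-algebra through
$$(hF)(z)(x)=h(p(z),x)F(z)(x).$$
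The algebra $\mathcal E_v*A$ is the restriction of $I$ to the diagonal. The group $G^\vee$ acts on it through the dual action on $A$.

For $F\in I$, the section $z\mapsto F(z)(p(z))$ is continuous, because it differs from $z\mapsto F(z_0)(p(z))$ by at most $\|F(z)-F(z_0)\|$. It therefore belongs to $\Gamma_{G^\vee}(\sigma\circ p)$. This homomorphism annihilates $hF$ whenever $h$ vanishes on the diagonal. We obtain an equivariant $C_0(X)$-linear homomorphism
$$\Psi:\mathcal E_v*A\to C_0(X)\rtimes_{v\sigma}G .$$

Fix $z=(f,x)\in\mathcal E_v$. As for any algebra induced from a free and proper action, evaluation at $z$ identifies the fibre of $I$ over $x$ in the first variable with $A$ [RW98, §6.3; EW98, §3]. Thus $F\mapsto F(z)(x)$ identifies the fibre of $\mathcal E_v*A$ at $x$ with $C^*(G,\sigma_x)$. On this fibre, $\Psi$ is the isomorphism $m_f^{-1}$. By (F6), $\Psi$ is an isomorphism. ∎

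## 5. Existence of presentations

**Lemma 5.1.** *There are a locally compact group $S$ and a continuous open homomorphism $\rho:S\to G$ that lifts to a continuous homomorphism $S\to E$ for every locally compact central extension $E$ of $G$ by $\mathbb T$.*

*Proof.* Take $K\times L\to G$ as in (F4). By Moore's results quoted in §1, $K$ and $L$ have representation groups $K'$ and $L'$. Put $S=K'\times L'$, and let $\rho$ be the composite $S\to K\times L\to G$.

Pull $E$ back to an extension $E'$ of $K\times L$. Let $E_K,E_L\subset E'$ be the preimages of the two factors. Their commutators define a continuous bicharacter $K\times L\to\mathbb T$, hence a continuous homomorphism $L\to K^\vee$. This is trivial because $L$ is connected and $K^\vee$ is discrete. So $E_K$ and $E_L$ commute.

The extension $E_K$ is the push-out of $K'$ along a character of its central kernel, so $K'\to K$ lifts to $E_K$. Likewise $L'\to L$ lifts to $E_L$. The product of these lifts, followed by $E'\to E$, is the required homomorphism. ∎

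Let $U=\rho(S)$, an open subgroup of $G$. Choose a countable set $T\ni e$ with $G=\bigsqcup_{t\in T}tU$, and give $T$ the discrete topology. Put
$$Y=T\times S,\qquad\pi:Y\to G,\quad\pi(t,s)=t\rho(s).$$
The group $S$ acts on $Y$ on the right. We identify $S$ with $\{e\}\times S$ and write $1$ for its identity. By (F3), $\pi$ has a Borel section $b$ with $b(e)=1$. The space
$$W=\{(y_1,y_2,y_3)\in Y^3:\ \pi(y_1)\pi(y_2)=\pi(y_3)\}$$
is locally compact, so $C(W,\mathbb T)$ is a Polish group in the compact-open topology.

Let $R$ be the closed subgroup of those $c\in C(W,\mathbb T)$ that satisfy
$$c(y_1,y_2,y_{12})\,c(y_{12},y_3,y_{123})=c(y_2,y_3,y_{23})\,c(y_1,y_{23},y_{123})\tag{R1}$$
whenever all four triples lie in $W$, and
$$c(y,s,ys)=1\qquad(y\in Y,\ s\in S).\tag{R2}$$
Let
$$D=\{a\in C(Y,\mathbb T):a(ys)=a(y)a(s)\text{ for all }y\in Y,\ s\in S\}\cong\mathbb T^{T\setminus\{e\}}\times S^\vee .$$
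This group is locally compact. Define
$$da(y_1,y_2,y_3)=a(y_1)a(y_2)\overline{a(y_3)},\qquad\beta_a=a\circ b,\qquad\omega_c(g,h)=c(b(g),b(h),b(gh)).$$
Then $d:D\to R$ is a continuous homomorphism. By (R1) and (R2), $\omega_c$ is a normalized Borel cocycle. The families $\beta$ and $\omega$ are multiplicative, and $\partial\beta_a=\omega_{da}$.

**Lemma 5.2.** *For $c\in R$ put $k_c(y)=c(y,1,b(\pi y))$. Then, on $W$,*
$$c(y_1,y_2,y_3)=k_c(y_1)k_c(y_2)\overline{k_c(y_3)}\;\omega_c(\pi y_1,\pi y_2).$$

*Proof.* Let $y_i'\in Y$ satisfy $\pi y_i'=\pi y_i$. Two instances of (R1) are
$$c(y_1,1,y_1')\,c(y_1',y_2,y_3)=c(1,y_2,y_2)\,c(y_1,y_2,y_3),$$
$$c(y_1',y_2,y_3)\,c(y_3,1,y_3')=c(y_2,1,y_2')\,c(y_1',y_2',y_3').$$
Taking $y_1'=y_1$ in the first and using (R2) gives $c(1,y_2,y_2)=1$. Now take $y_i'=b(\pi y_i)$ and combine the two identities. ∎

**Proposition 5.3.** *These data form a presentation of $H^2(G)$.*

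*Proof.* (P1). Let $E$ be the extension of $G$ by $\mathbb T$ defined by a given cocycle. Choose a lift $\tilde\rho:S\to E$ by Lemma 5.1. Choose lifts $\tilde t\in E$ of the elements $t\in T$, with $\tilde e=1$. Put $\tau(t,s)=\tilde t\,\tilde\rho(s)$. Then
$$c(y_1,y_2,y_3)=\tau(y_1)\tau(y_2)\tau(y_3)^{-1}\in\mathbb T$$
defines an element of $R$. The cocycle $\omega_c$ belongs to the Borel section $\tau\circ b$ of $E$, so it is cohomologous to the given one.

(P2). Suppose $\omega_c=\partial f$, and put $a(y)=k_c(y)f(\pi y)$. By Lemma 5.2,
$$c(y_1,y_2,y_3)=a(y_1)a(y_2)\overline{a(y_3)}.$$
By (R2), $a(ys)=a(y)a(s)$. So $a|_S$ is a Borel character, hence continuous, and therefore $a\in D$ and $da=c$. Since $k_c\circ b=1$, we also have $\beta_a=f$.

Uniqueness follows from the identity $a(y)=da(y,1,b(\pi y))\,\beta_a(\pi y)$, valid for all $a\in D$. ∎

This completes the proof of Theorem A.

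## 6. A compactness criterion

We keep the presentation of §5. For $c\in R$, let $E_c$ be the abstract group $\mathbb T\times G$ with product $(z,g)(z',h)=(zz'\omega_c(g,h),gh)$. Define $\tau=\tau_c:Y\to E_c$ by $\tau(y)=(k_c(y),\pi y)$. Lemma 5.2 and (R2) give
$$\tau(y_1)\tau(y_2)=c(y_1,y_2,y_3)\,\tau(y_3),\qquad\tau(ys)=\tau(y)\tau(s).\tag{4}$$

For $g\in G$, consider the closed subgroup
$$S_g=\{(s,s')\in S\times S:\ \rho(s)g=g\rho(s')\}.$$
Define $\chi_g^c:S_g\to\mathbb T$ by
$$\tau(s)\,\tilde g=\chi^c_g(s,s')\,\tilde g\,\tau(s'),\tag{5}$$
where $\tilde g\in E_c$ is any lift of $g$. It follows from (4) and (5) that $\chi_g^c$ is a homomorphism and that
$$\chi_g^c(s,s')=c(s,b(g),b(g)s').$$
Thus $c\mapsto\chi_g^c$ is a continuous homomorphism from $R$ to the locally compact abelian group $S_g^\vee$.

Equation (5) also gives the following identities, whenever their right-hand sides are defined:
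$$\begin{aligned}
\chi^c_{gh}(s,s'')&=\chi^c_g(s,s')\,\chi^c_h(s',s''),\\
\chi^c_{g^{-1}}(s',s)&=\overline{\chi^c_g(s,s')},\\
\chi^c_{\rho(s_0)}(s,s')&=\chi^c_e(s_0^{-1}ss_0,s').
\end{aligned}\tag{6}$$

**Proposition 6.1.** *Let $J\subset G$ contain $e$, and suppose that $J\cup U$ generates $G$. Let $\mathcal F\subset R$. If $\{\chi_g^c:c\in\mathcal F\}$ is relatively compact in $S_g^\vee$ for each $g\in J$, then $\mathcal F$ is relatively compact in $R$.*

*Proof.* We use the following consequence of the openness of $\rho$.

$(*)$ If $g\in G$ and $s_n\to1$ in $S$, then there are $s_n'\to1$ with $(s_n,s_n')\in S_g$ for all large $n$.

Indeed, $g^{-1}\rho(s_n)g\to e$, so this sequence eventually lifts to a sequence tending to $1$.

Call $g$ *good* if $\{\chi_g^c:c\in\mathcal F\}$ is equicontinuous at the identity of $S_g$. The elements of $J$ are good, by the Arzelà–Ascoli theorem. Since $e$ is good, the third identity in (6) shows that all elements of $U$ are good. The second identity shows that inverses of good elements are good.

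Let $g,h$ be good, and let $(s_n,s_n'')\to(1,1)$ in $S_{gh}$. Choose $s_n'$ by $(*)$. Then $(s_n',s_n'')\in S_h$ for large $n$. The first identity in (6) shows that $\chi_{gh}^c(s_n,s_n'')\to1$ uniformly in $c\in\mathcal F$. So $gh$ is good. It follows that every element of $G$ is good.

We now show that $\mathcal F$ is equicontinuous at each $(y_1,y_2,y_3)\in W$. A sequence in $W$ converging to this point is eventually of the form
$$(y_1s_{1,n},\,y_2s_{2,n},\,y_3s_{3,n}),\qquad s_{i,n}\to1 .$$
Put $g=\pi y_2$. By $(*)$, choose $s_n'\to1$ with $(s_{1,n},s_n')\in S_g$ for large $n$. The equation defining $W$ gives $\rho(s_n's_{2,n})=\rho(s_{3,n})$, that is, $(s_n's_{2,n},s_{3,n})\in S_e$.

In the product $\tau(y_1)\tau(s_{1,n})\tau(y_2)\tau(s_{2,n})$, move $\tau(s_{1,n})$ past $\tau(y_2)$ using (5). With (4), this yields
$$c(y_1s_{1,n},y_2s_{2,n},y_3s_{3,n})=c(y_1,y_2,y_3)\;\chi^c_g(s_{1,n},s_n')\;\chi^c_e(s_n's_{2,n},s_{3,n}).$$
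Since $g$ and $e$ are good, the last two factors tend to $1$ uniformly in $c\in\mathcal F$. Thus $\mathcal F$ is equicontinuous. By Arzelà–Ascoli it is relatively compact in $C(W,\mathbb T)$, and $R$ is closed in that group. ∎

**Corollary 6.2.** *If $G$ is compactly generated, then $R$ is locally compact.*

*Proof.* A compact generating set meets only finitely many cosets of $U$, so we can take $J$ finite. By Proposition 6.1, the preimage in $R$ of a compact identity neighbourhood in $\prod_{g\in J}S_g^\vee$ is a compact identity neighbourhood. ∎

**Corollary 6.3.** *Let $G$ be arbitrary, and let $B\subset R$ be a subgroup that is locally compact in the relative topology. There are a locally compact abelian group $Q$ and a continuous homomorphism $\theta:R\to Q$ that maps $B$ homeomorphically onto a closed subgroup.*

*Proof.* Enumerate $T$ as $t_1,t_2,\dots$, with repetitions if it is finite. Evaluation on a dense sequence in $W$ is a continuous injection $R\to\mathbb T^{\mathbb N}$. Combining it with the maps $c\mapsto\chi^c_{t_n}$ gives a continuous injective homomorphism
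$$j:R\to\mathbb T^{\mathbb N}\times\prod_{n\ge1}S_{t_n}^\vee .$$
If $j(c_n)\to j(c)$, then $\{c_n\}$ is relatively compact by Proposition 6.1, and $c$ is its only cluster point. So $j$ is a topological embedding.

Let $Q_k=\mathbb T^{\mathbb N}\times\prod_{n\le k}S_{t_n}^\vee$, and let $\theta_k:R\to Q_k$ be the corresponding component of $j$. Each $Q_k$ is locally compact and each $\theta_k$ is injective.

Since $j$ is an embedding, there are $k$ and a closed identity neighbourhood $V\subset Q_k$ such that $B\cap\theta_k^{-1}(V)$ lies in a compact identity neighbourhood of $B$. This set is then compact, and $\theta_k$ maps it homeomorphically onto $\theta_k(B)\cap V$. Hence $\theta_k|_B$ is a topological isomorphism onto its image. That image is locally compact, and therefore closed. ∎

## 7. Proofs of Theorems B and C

We continue to use the presentation of §5.

### Proof of Theorem B

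**1 ⇒ 2.** By (3), $B=dD$ is closed in $R$. By (F3), $d:D\to B$ is open, so $B$ is locally compact. Take $\theta:R\to Q$ from Corollary 6.3, and put $N=\ker d$. Then
$$1\to N\to D\xrightarrow{\ \theta d\ }\theta(B)\to1$$
is an extension of locally compact abelian groups, and $\theta(B)$ is closed in $Q$. By (F5), it is the restriction of a locally compact abelian extension
$$1\to N\to\tilde D\xrightarrow{\ q\ }Q\to1 .$$
Thus $D$ is a closed subgroup of $\tilde D$ and $q|_D=\theta d$. The group $\tilde D$ is second countable because $N$ and $Q$ are.

The restriction map $\tilde D^\vee\to D^\vee$ is surjective. By (F3), the Borel map $G\to D^\vee$ defined by $\beta$ has a normalized Borel lift to $\tilde D^\vee$. In other words, $\beta$ extends to a multiplicative family $(\tilde\beta_a)_{a\in\tilde D}$ in $C^1(G)$.

For $a\in N$ we have $\partial\tilde\beta_a=\omega_{da}=1$. Since $q$ is open, there is a multiplicative family $\nu$ of coboundaries over $Q$ with $\nu_{q(a)}=\partial\tilde\beta_a$. Consider the multiplicative family
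$$r\longmapsto\omega_r\,\overline{\nu_{\theta(r)}}\qquad(r\in R).$$
Its value at $r$ is cohomologous to $\omega_r$. Its value at $r=da$ is $\omega_{da}\overline{\partial\beta_a}=1$. By (3), it descends to the required family $\mu$ over $R/B\cong H^2(G)$.

**2 ⇒ 1.** The continuous functions $\lambda\mapsto\mu_\lambda(g,h)$ separate the points of $H^2(G)$.

**1 and 2 ⇒ 3.** The kernel of evaluation is $H^2_{\rm pt}(G,C(X,\mathbb T))$. When $H^2(G)$ is Hausdorff, inflation maps $H^2_{\rm pt}(G_{\rm ab},C(X,\mathbb T))$ isomorphically onto this kernel [EW, Corollary 1.9]. The homomorphism $\varphi\mapsto[\mu\circ\varphi]$ is a right inverse to evaluation.

**3 ⇒ 4** is trivial.

**4 ⇒ 1.** Suppose that $H^2(G)$ is not Hausdorff. Then $dD$ is not closed in $R$, so it is not locally compact. Hence the continuous bijection $D/\ker d\to dD$ is not a homeomorphism. Choose $a_n\in D$ such that $da_n\to1$ but the images of the $a_n$ in $D/\ker d$ do not tend to $1$.

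Put $v_n=\omega_{da_n}$ and $v_\infty=1$. This is a pointwise trivial continuous family over $X=\mathbb N\cup\{\infty\}$. By condition 4, its class is inflated from a pointwise trivial class on $G_{\rm ab}$. By [EW, Proposition 1.7], $\mathcal E_v\to X$ is then open. So there are $f_n\in C^1(G)$ with $\partial f_n=v_n$ and $f_n\to1$ in measure.

By (P2), $f_n=\beta_{a_n'}$ for some $a_n'$ with $da_n'=da_n$. Then $\iota(a_n')\to1$, and (2) gives $a_n'\to1$. This contradicts the choice of the $a_n$.

**The isomorphism.** The cocycle $v=u\,\overline{\mu\circ\varphi}$ is pointwise trivial, and $\mathcal E_v\to X$ is open by [EW, Proposition 1.5]. Apply Theorem D with $\sigma=\mu\circ\varphi$. ∎

### Proof of Theorem C

**Part 1.** By Corollary 6.2 and (F2), $G$ has a splitting group $H$. Apply Theorem A to the presentation defined by $H$.

**Part 2.** If $H$ is a splitting group, the family $\chi\mapsto\chi\circ\eta$ over $Z^\vee$ meets every class.

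Conversely, suppose that $u$ meets every class. Then $\psi_u:P_u\to R$ is surjective. By Proposition 3.1, $P_u$ is $\sigma$-compact, and hence so is $R$. By Baire's theorem, the Polish group $R$ is locally compact. Now apply (F2).

**Part 3.** If $H$ is a representation group, its presentation has $dD=\{1\}$. So $H^2(G)\cong Z^\vee$ by (3), and this group is locally compact and Hausdorff.

Conversely, suppose that $H^2(G)$ is locally compact and Hausdorff. It is second countable by (3). By (F2), the family $\mu$ of Theorem B defines a central extension of $G$ by $Z=H^2(G)^\vee$. Under Pontryagin duality its transgression is $\lambda\mapsto[\mu_\lambda]=\lambda$. So it is a representation group.

Finally, if $G$ is compactly generated and $H^2(G)$ is Hausdorff, then $H^2(G)\cong R/dD$ is locally compact by Corollary 6.2. ∎

## 8. Central extensions and examples

**Corollary 8.1.** *Let $G$ be compactly generated, and fix a splitting group $1\to Z\to H\to G\to1$. For every locally compact central extension $1\to N\to L\to G\to1$,*
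$$C^*(L)\cong(L\times_GH)^\vee\times_{H^\vee}C^*(H)$$
*as $C_0(N^\vee)$-algebras with $G^\vee$-action. Here $L\times_GH$ is the fibre product, $H^\vee$ acts by multiplication of characters, $p(\zeta)=\zeta|_N$ and $\psi(\zeta)=\overline{\zeta|_Z}$.*

*Proof.* Let $b_L,b_H$ be normalized Borel sections with cocycles $\eta_L,\eta$. Then $C^*(L)\cong C_0(N^\vee)\rtimes_uG$, where $u_x=x\circ\eta_L$ [EW, §3]. Since $u$ is multiplicative, $P_u$ is a closed subgroup of $M\times N^\vee$.

The group $L\times_GH$ is a central extension of $G$ by $N\times Z$, with cocycle $(\eta_L,\eta)$. Its characters therefore correspond to triples $(f,x,\chi)$ with $\partial f=(x\circ\eta_L)(\chi\circ\eta)$. Hence
$$\zeta\longmapsto\big(\zeta\circ(b_L,b_H),\ \overline{\zeta|_Z},\ \zeta|_N\big)$$
is a continuous, equivariant, bijective homomorphism $(L\times_GH)^\vee\to P_u$. It is a homeomorphism by (F3). Now apply Theorem A. ∎

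**Example 8.2 (compactly generated, not smooth).** Let $G=\mathbb Z^2\times\mathbb Z_p$, where $\mathbb Z_p$ denotes the $p$-adic integers, with product
$$(m,n,z)(m',n',z')=(m+m',\,n+n',\,z+z'+mn').$$
For $\lambda\in\mathbb T$, consider the cocycle $\lambda^{mn'}$. If it equals $\partial f$, then $f|_{\mathbb Z_p}$ is a character $\chi$. Comparing the two products of $(1,0,0)$ and $(0,1,0)$ gives $\lambda=\overline{\chi(1)}$. Conversely, $f(m,n,z)=\chi(z)$ trivializes the cocycle for this $\lambda$.

So the cocycle is trivial exactly when $\lambda$ is a $p$-power root of unity. These roots form a non-closed subgroup of $\mathbb T$, so $H^2(G)$ is not Hausdorff. Thus $G$ is neither smooth nor almost connected, but Theorem C(1) and Corollary 8.1 apply to it.

**Example 8.3 (no splitting group).** Let $G=\mathbb R\times\bigoplus_{\mathbb N}\mathbb Z$, and let $e_n$ be the standard generators of the second factor. Since $G$ is abelian, $H^2(G)$ is Hausdorff [M4, Theorem 7]. Consider the map
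$$H^2(G)\to(\mathbb R^\vee)^{\mathbb N}\cong\mathbb R^{\mathbb N},\qquad[\omega]\mapsto\big(t\mapsto\omega(t,e_n)\overline{\omega(e_n,t)}\big)_n .$$
It is surjective, as the cocycles $((t,m),(t',m'))\mapsto\exp(it\sum_n\lambda_nm_n')$ show.

A sequence in $\mathbb R^\vee$ that converges pointwise to a character converges in $\mathbb R^\vee$. So every continuous family over $X$ gives a continuous map $X\to\mathbb R^{\mathbb N}$. Since $\mathbb R^{\mathbb N}$ is not $\sigma$-compact, no such family meets every class. By Theorem C(2), $G$ has no splitting group.

Thus compact generation cannot be dropped from Theorem C(1), and $R$ cannot always be chosen locally compact in Theorem A. The descriptions in terms of $C^*(H)$ in [EW] and [EN] are unavailable for this group, while Theorems A and B apply.
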